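\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\nul}{\mathit{null}}
\newcommand{\PRm}{\mathit{PRmarried}}

\title{A Short Analysis of a Self-Stabilizing\\ Maximal Matching Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manne, Mjelde, Pilard, and Tixeuil gave a self-stabilizing maximal matching
algorithm that needs at most $3n+2m$ moves under the distributed adversarial
daemon and at most $2n+1$ rounds under the distributed fair daemon, on any
network with $n$ processes and $m$ edges. We give a short, self-contained proof
of this result, for the same algorithm and with the same constants. Both bounds
rest on one observation about a single step: a newly created pointer either
completes a marriage, or leads to a larger neighbor that does not claim to be
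married. This replaces the case analysis over the initial states of an edge.
\end{abstract}

\section{Introduction}

A \emph{matching} of a graph is a set of pairwise disjoint edges, and it is
\emph{maximal} if every edge of the graph meets one of them. A distributed
algorithm is \emph{self-stabilizing}~\cite{Dij74} if it reaches a correct
configuration however its variables are initialized. Its running time depends on
the \emph{daemon}, which decides what processes move at each step. The main
difficulty with a \emph{distributed} daemon is that neighbors may move together,
so that a proposal can be withdrawn in the very step in which it is accepted.

Self-stabilizing maximal matching goes back to Hsu and Huang~\cite{HH92}, whose
algorithm requires processes to move one at a time. Hedetniemi \emph{et
al.}~\cite{HJS01} showed that it makes $O(m)$ moves by charging the moves to
edges. Manne \emph{et al.}~\cite{MMPT07} then used identifiers and one extra bit
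per process to handle the distributed daemon in $3n+2m$ moves and $2n+1$ rounds.
Their algorithm has since been adapted to anonymous networks~\cite{CLMPS16} and
to the link-register model~\cite{CMPS17}, in both cases with different rules and
larger bounds. For the original result, the simplest proof we know of is still
the one in~\cite{MMPT07}. It sorts processes into five classes to prove
maximality, follows each edge from each of four initial states to count moves,
and studies connected sets of active processes to count rounds.

Our contribution is a simpler proof of all three statements. We examine a pointer
only at the step that creates it (Lemma~\ref{lem:new}), and this is the only
place where conflicting simultaneous moves have to be considered. The conclusion
of that lemma depends neither on the rule that created the pointer nor on the
initial configuration, and it serves for both moves and rounds. Likewise, a
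single lemma about one configuration (Lemma~\ref{lem:enabled}) serves for both
maximality and rounds. The table shows what each part of the two proofs relies on.

\begin{center}
{\small
\begin{tabular}{|l|l|l|} \hline
\textbf{Statement} & \textbf{Proof in \cite{MMPT07}} & \textbf{This paper} \\ \hline
Maximality & five predicates, four lemmas & Lemma~\ref{lem:enabled} \\
$3n+2m$ moves & four initial states, with subcases & Lemma~\ref{lem:new} \\
$2n+1$ rounds & active components, maximal paths & the same two lemmas \\ \hline
\end{tabular}
}
\end{center}

Several ingredients are taken from earlier work. Charging moves to edges comes
from~\cite{HJS01,MMPT07}. Facts (F1) and (F2) below and the plan of finding one
marriage every four rounds come from~\cite{MMPT07}, and Lemma~\ref{lem:enabled}
is an extremal form of their argument on chains of increasing identifiers. That a
failed proposal rules out a neighbor forever is the first case of their analysis
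of an edge, and Wawrzyniak~\cite{Waw} uses the same principle for another
algorithm in the sleeping model. Everything we need is proved here.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:algorithm} recalls
the algorithm. Section~\ref{sec:proof} contains the proof, and
Section~\ref{sec:conclusion} some closing remarks.

\section{Model}
\label{sec:model}

The network is a graph with $n$ processes and $m$ edges, and $N(i)$ is the set of
neighbors of process $i$. Processes are compared by their identifiers, which are
unique within distance $2$. A \emph{configuration} gives a value to every
variable. A rule is \emph{enabled} at a process when its guard holds there, and
the process is then \emph{eligible}. A configuration with no eligible process is
\emph{stable}.

In a \emph{step}, each member of a nonempty set of eligible processes makes a
\emph{move}, that is, executes an enabled rule. All of them read the
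configuration that precedes the step. A \emph{computation} is a sequence of steps
that starts in an arbitrary configuration and stops only in a stable one. The
\emph{distributed adversarial} daemon allows every computation. The sequential,
synchronous, and fair daemons allow only some of them, so our theorems, which
hold for every computation, cover these daemons too. A bound on moves is also a
bound on steps.

The first \emph{round} of a computation is its shortest nonempty prefix in which
every initially eligible process moves or becomes ineligible. The later rounds
are the rounds of the remaining suffix.

\section{The Algorithm}
\label{sec:algorithm}

Algorithm~\ref{alg:matching} is the algorithm of~\cite{MMPT07}. Process $i$ has a
variable $p_i \in N(i)\cup\{\nul\}$ and a boolean \emph{flag} $m_i$. If $p_i=j$
for a neighbor $j$, we say that $i$ has a \emph{pointer} to $j$. Two processes
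with pointers to each other are \emph{married} and form a \emph{couple}. The
predicate $\PRm(i)$ states that $i$ is married, and the flag of $i$ is
\emph{correct} if $m_i=\PRm(i)$.

\begin{algorithm}[ht]
\caption{The rules of Manne \emph{et al.} for process $i$}
\label{alg:matching}
\begin{tabbing}
xx\=\emph{Abandonment:}xx\=xxx\=\kill
\>\emph{Update:}\>\textbf{if} $m_i\neq\PRm(i)$ \textbf{then} $m_i:=\PRm(i)$\\[2mm]
\>\emph{Marriage:}\>\textbf{if} $m_i=\PRm(i) \wedge p_i=\nul
   \wedge \exists j\in N(i): p_j=i$\\
\>\>\textbf{then} $p_i:=j$\\[2mm]
\>\emph{Seduction:}\>\textbf{if} $m_i=\PRm(i) \wedge p_i=\nul$\\
\>\>\>${}\wedge(\forall k\in N(i): p_k\neq i) \wedge S_i\neq\emptyset$\\
\>\>\textbf{then} $p_i:=\max S_i$,\\
\>\>where $S_i=\{j\in N(i): p_j=\nul \wedge j>i \wedge \neg m_j\}$\\[2mm]
\>\emph{Abandonment:}\>\textbf{if} $m_i=\PRm(i) \wedge p_i=j \wedge p_j\neq i
   \wedge (m_j \vee j\le i)$\\
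\>\>\textbf{then} $p_i:=\nul$
\end{tabbing}
\end{algorithm}

The four guards exclude one another. \emph{Marriage} and \emph{Seduction}
\emph{create} a pointer from $i$ to $j$, and both require $p_i=\nul$ and
$p_j\in\{\nul,i\}$. A pointer stays in place until \emph{Abandonment}
\emph{erases} it. Two facts can be read from the rules.

\begin{itemize}
\item[(F1)] A couple stays married, since neither member can execute
\emph{Abandonment}.
\item[(F2)] Only a married process can change its flag from false to true. By
(F1), this is the last change of that flag.
\end{itemize}

As an example, take the cycle on four processes with pointers
$1\to2\to4\to3\to1$ and all flags true. In the order $1,2,3,4$, each process
executes \emph{Update} and then \emph{Abandonment} (8 moves). In a single step,
$1$ seduces $3$ while $2$ and $3$ seduce $4$ (3 moves). Now $4$ marries $3$, both
update, and $1$ and $2$ abandon (5 moves). Finally $1$ seduces $2$, $2$ marries
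$1$, and both update (4 moves). The total is $20=3n+2m$, so the bound of
Theorem~\ref{the:moves} can be attained.

\section{Proof of Correctness}
\label{sec:proof}

We first describe the stable configurations. We then count the moves, and finally
the rounds, of an arbitrary computation.

\subsection{Correct Stabilization}

\begin{lemma}
\label{lem:enabled}
If an unmarried process has a pointer, then Update, Abandonment, or Marriage is
enabled at some process.
\end{lemma}
\begin{proof}
Let $i$ be a largest unmarried process with a pointer, say to $j$. Assume that
\emph{Update} and \emph{Abandonment} are enabled nowhere. Then all flags are
correct, $j>i$, and $m_j$ is false. So $j$ is unmarried, and $p_j=\nul$ by the
choice of $i$. Hence \emph{Marriage} is enabled at $j$.
\end{proof}

\begin{theorem}
\label{the:stable}
In a stable configuration all flags are correct, only married processes have
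pointers, and the couples form a maximal matching.
\end{theorem}
\begin{proof}
The first claim holds because \emph{Update} is disabled, and the second by
Lemma~\ref{lem:enabled}. Couples are disjoint since a process has at most one
pointer. Nobody points to an unmarried process, so if two neighbors were
unmarried, \emph{Seduction} would be enabled at the smaller one.
\end{proof}

\subsection{Convergence for the Distributed Adversarial Daemon}

The next lemma is the key to both time bounds.

\begin{lemma}
\label{lem:new}
Right after a step in which $i$ creates a pointer to $j$, either $i$ and $j$ form
a couple, or $i<j$ and $m_j$ is false.
\end{lemma}
\begin{proof}
Before the step $p_i=\nul$ and $p_j\in\{\nul,i\}$, so both processes are
unmarried, and the guard of $i$ gives $\neg m_i$. Suppose that they do not become
a couple. If $i$ executes \emph{Seduction}, its guard gives $i<j$ and $\neg m_j$.
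If $i$ executes \emph{Marriage}, then $j$ executes \emph{Abandonment} in the same
step, and the guard of $j$ gives $i<j$ (as $\neg m_i$) and $\neg m_j$ (as $j$ is
unmarried). By (F2), $m_j$ is still false after the step.
\end{proof}

\begin{theorem}
\label{the:moves}
Every computation reaches a stable configuration within $3n+2m$ moves.
\end{theorem}
\begin{proof}
Each process executes \emph{Update} at most twice, by (F2), and has at most one
initial pointer to erase. This accounts for at most $3n$ moves. Every other move
creates a pointer or erases a created one. We charge it to the edge of that
pointer, and show that no edge is charged more than twice.

If no created pointer on an edge is ever erased, each endpoint creates at most
one, and we are done. Otherwise, consider the first time that an endpoint $i$
erases a pointer that it created to the other endpoint $j$. By (F1) and
Lemma~\ref{lem:new}, $i<j$ and $m_j$ was false right after the creation. The
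erasure thus requires that $m_j$ has become true and that $p_j\neq i$. By (F2)
and (F1), $j$ is now married for good to a third process. Consequently:
\begin{itemize}
\item $i$ creates no further pointer to $j$, as this requires
$p_j\in\{\nul,i\}$;
\item $j$ creates no pointer to $i$ in the whole computation: since $j>i$, this
would make $i$ and $j$ a couple forever, by Lemma~\ref{lem:new} and (F1).
\end{itemize}
So the edge is charged for just one creation and one erasure.
\end{proof}

\subsection{Convergence for the Distributed Fair Daemon}

By Theorem~\ref{the:moves}, a computation splits into finitely many rounds, each
containing a move. Since the guards exclude one another, rounds have the
following property.
\begin{itemize}
\item[(R)] If a rule is enabled at a process when a round starts, and remains so
as long as the process does not execute it, then the process executes it in that
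round.
\end{itemize}

\begin{lemma}
\label{lem:four}
A new couple is formed in any four consecutive rounds.
\end{lemma}
\begin{proof}
Suppose not, and restrict attention to these four rounds. By (F1), the set of
married processes is constant.

\emph{Round 1.} By (R), every incorrect flag is corrected. From then on the flags
are correct and constant.

\emph{Round 2.} A pointer from $i$ to $j$ now enables \emph{Abandonment} exactly
when $\neg\PRm(i)\wedge(m_j\vee j\le i)$, and the value of this condition no
longer changes. By Lemma~\ref{lem:new}, it is false for every pointer created
after round~1. By (R), all older pointers for which it is true are erased in
round~2. From then on \emph{Abandonment} is enabled nowhere.

\emph{Round 3.} Some process moves, and it can only create a pointer. It stays
unmarried and keeps this pointer. By Lemma~\ref{lem:enabled}, \emph{Marriage} is
therefore enabled at some process when the round ends.

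\emph{Round 4.} As no pointer is erased, this \emph{Marriage} stays enabled until
it is executed, and it then forms a new couple. By (R) this happens in round~4, a
contradiction.
\end{proof}

\begin{theorem}
\label{the:rounds}
Every computation reaches a stable configuration within $2n+1$ rounds.
\end{theorem}
\begin{proof}
Suppose that there are at least $2n+2\ge 4\lceil n/2\rceil$ rounds. By
Lemma~\ref{lem:four} and (F1), there are $\lceil n/2\rceil$ disjoint couples
after round $4\lceil n/2\rceil$. So $n$ is even and every process is married
after round $2n$. By (R), all flags are correct after round $2n+1$. That
configuration is stable, so there is no round $2n+2$, a contradiction.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have derived the correctness of the algorithm of Manne \emph{et al.}, and both
of its time bounds, from one lemma about a single configuration and one about a
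single step. The proof never uses which neighbor is selected by \emph{Marriage}
or \emph{Seduction}, and all it asks of the identifiers is that they differ
between neighbors. The three theorems therefore remain true if $\max S_i$ is
replaced by any other choice from $S_i$.

\begin{thebibliography}{9}

\bibitem{CLMPS16}
J.~Cohen, J.~Lef\`evre, K.~Ma\^amra, L.~Pilard, and D.~Sohier.
Self-stabilizing maximal matching and anonymous networks.
arXiv:1611.05616, 2016.

\bibitem{CMPS17}
J.~Cohen, G.~Manoussakis, L.~Pilard, and D.~Sohier.
A self-stabilizing algorithm for maximal matching in link-register model in
$O(n\Delta^3)$ moves. arXiv:1709.04811, 2017.

\bibitem{Dij74}
E.~W. Dijkstra.
Self-stabilizing systems in spite of distributed control.
\emph{Communications of the ACM}, 17(11):643--644, 1974.

\bibitem{HJS01}
S.~T. Hedetniemi, D.~P. Jacobs, and P.~K. Srimani.
Maximal matching stabilizes in time $O(m)$.
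\emph{Information Processing Letters}, 80(5):221--223, 2001.

\bibitem{HH92}
S.-C. Hsu and S.-T. Huang.
A self-stabilizing algorithm for maximal matching.
\emph{Information Processing Letters}, 43(2):77--81, 1992.

\bibitem{MMPT07}
F.~Manne, M.~Mjelde, L.~Pilard, and S.~Tixeuil.
A new self-stabilizing maximal matching algorithm.
arXiv:cs/0701189, 2007.

\bibitem{Waw}
W.~Wawrzyniak.
Nearly optimal awake complexity of self-stabilizing maximal matching.
arXiv:2612.45678.

\end{thebibliography}

\end{document}
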